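\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
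\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\apex}{\mathrm{apex}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\CAT}{\mathrm{CAT}_\infty}
\newcommand{\CCAT}{\mathbb{C}\mathrm{at}_\infty}
\newcommand{\SSPAN}{\mathbb{S}\mathrm{pan}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Ver}{\mathrm{Vert}}
\newcommand{\LFib}{\mathrm{LFib}}

\title[Tabulations in $\infty$-equipments]{Tabulations in $\infty$-equipments:\\ classification and recognition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\infty$-equipments whose proarrows can be recovered from their tabulations. We show that one of the two conditions in Ruit's span representation theorem is redundant, and that a fibrational $\infty$-equipment is the same thing as an $\infty$-category with pullbacks together with a class of spans satisfying four axioms. We determine exactly when tabulations are representably two-sided discrete fibrations, and in which ways the converse can fail. As an application, we characterize the $\infty$-equipments of $\infty$-categories internal to an $\infty$-topos.
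\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A profunctor between $\infty$-categories may be replaced by a span, its two-sided discrete fibration, without losing information. Ruit \cite{R1,R2} introduced $\infty$-equipments as a setting for formal $\infty$-category theory, and studied when such a replacement is possible there. The span attached to a proarrow is its \emph{tabulation}, and the spans that arise in this way are called the \emph{two-sided discrete fibrations} of the equipment. His main results about them are the following.
\begin{itemize}
\item They are representably two-sided discrete fibrations in the vertical $(\infty,2)$-category, but not conversely \cite[Proposition 6.22]{R2}.
\item A tabular $\infty$-equipment with pullbacks has a lax \emph{span representation}. This is horizontally locally reflective if and only if (1) tabulating 2-cells are cocartesian, and (2) the pasting of two tabulating 2-cells over their fiber product is cocartesian \cite[Theorem 7.1]{R2}. Such equipments are called \emph{fibrational}.
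\item The double $\infty$-categories of spans are the fibrational $\infty$-equipments in which every span is a two-sided discrete fibration \cite[Corollary 7.8]{R2}.
\end{itemize}
These results leave open which classes of spans occur, whether that class determines the equipment, and what singles out the main example, the equipment $\CCAT(\cE)$ of $\infty$-categories internal to an $\infty$-topos $\cE$. The goal of this paper is to answer these three questions.

\subsection{Span representations}
We ask of a tabulation only its one-dimensional universal property (Definition \ref{def.tab}). We call an $\infty$-equipment \emph{effective} if every proarrow has a tabulation and all tabulating 2-cells are cocartesian. In the strict setting one speaks of strong or cocartesian tabulators \cite{Aleiferi,HN,Koudenburg}. Our first result removes the hypotheses from the construction of the span representation, removes condition (2), and strengthens the conclusion.

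\begin{thmintro}\label{intro.rep}
Every double $\infty$-category $\cP$ admits a lax functor
\[ \rho:\cP\to\SSPAN(\PSh(\cP_0)) \]
that extends the Yoneda embedding and sends a horizontal arrow to its tabulation whenever the latter exists. If $\cP$ is an $\infty$-equipment with tabulations, then $\rho$ is fully faithful if and only if $\cP$ is effective. An $\infty$-equipment is fibrational if and only if it is effective and $\cP_0$ has pullbacks.
\end{thmintro}

This is Theorem \ref{thm.rep}. Full faithfulness is meant in the sense of virtual double $\infty$-categories, so it concerns 2-cells out of strings of proarrows of every length. Like Ruit's, our construction rests on Haugseng's universal property of spans \cite{Haugseng}. For strict double categories, span representations are due to Niefield \cite{Niefield} and Grandis--Par\'e \cite{GP}, and the use of presheaves goes back to Par\'e \cite{Pare}.

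\subsection{The classification}
In Section \ref{sec.calc} we define a \emph{complete calculus of spans} on an $\infty$-category. This is a class of spans that is stable under base change, is reflective in a way compatible with composition, and satisfies a completeness condition. Our main result says that all the coherence data of an effective $\infty$-equipment is determined by such a class.

\begin{thmintro}\label{intro.class}
Sending $\cP$ to $\cP_0$ together with its class of two-sided discrete fibrations is an equivalence between
\begin{enumerate}
\item the $\infty$-category of effective $\infty$-equipments and lax functors that preserve tabulations, and
\item the $\infty$-category of $\infty$-categories with a complete calculus of spans, and functors that preserve the calculus and its base changes.
\end{enumerate}
The fibrational $\infty$-equipments correspond to the $\infty$-categories with pullbacks.
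\end{thmintro}

This is Theorem \ref{thm.class}. The closest earlier result that we know is that of Hoshino and Nasu \cite{HN}, who characterize the strict double categories of relations for a stable factorization system. Their equipments are cartesian and satisfy the Beck--Chevalley condition for all pullbacks, which excludes profunctors. We make neither assumption. Theorem \ref{intro.class} also shortens Ruit's recognition theorem for spans, whose strict antecedents are \cite{CKS,LWW,Aleiferi}; see Corollary \ref{cor.span}.

\begin{corintro}
An $\infty$-equipment is equivalent to the spans in an $\infty$-category with pullbacks if and only if every proarrow receives a cocartesian 2-cell from an identity proarrow, and every such 2-cell is tabulating.
\end{corintro}

\subsection{Representable fibrations}
Next we compare tabulations with the \emph{representable fibrations}, that is, the spans that are representably two-sided discrete fibrations.

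\begin{thmintro}\label{intro.comma}
\leavevmode
\begin{enumerate}
\item In an $\infty$-equipment $\cP$ with tabulations, all two-sided discrete fibrations are representable fibrations if and only if $\Ver(\cP)$ has comma objects. There is a fibrational $\infty$-equipment for which this fails.
\item Let $\cK$ be an $(\infty,2)$-category with comma objects. The effective $\infty$-equipments with vertical $(\infty,2)$-category $\cK$ correspond to the calculi of spans that contain the comma spans and consist of representable fibrations.
\end{enumerate}
\end{thmintro}

This combines Theorem \ref{thm.comma}, Example \ref{ex.graphs} and Theorem \ref{thm.vert}. The example shows that \cite[Proposition 6.22]{R2} needs an additional hypothesis. Its proof is valid when the tabulation functor is \emph{normal}, which is not part of the definition of tabularity given there. Part (2) describes all the ways in which the converse of that proposition can fail. It also yields a criterion for the representable fibrations of $\cK$ to form an $\infty$-equipment. Virtual equipments of such fibrations were constructed at the level of ordinary 2-categories by Riehl--Verity \cite{RV} and Koudenburg \cite{Koudenburg}.

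\subsection{Application to internal category theory}
We end with a recognition theorem in the style of Giraud, Rezk and Lurie. The precise axioms are in Definition \ref{def.giraud}.

\begin{thmintro}\label{intro.giraud}
An $\infty$-equipment $\cP$ is equivalent to $\CCAT(\cE)$ for an $\infty$-topos $\cE$ if and only if:
\begin{enumerate}
\item tabulation identifies the proarrows with the representable fibrations;
\item $\cP_0$ is presentable, and proarrows satisfy descent in each variable;
\item cylinders exist, and proarrows on a cylinder are morphisms of proarrows;
\item groupoid cores exist, and the full subobjects of an object correspond to the subobjects of its core.
\end{enumerate}
\end{thmintro}

This is Theorem \ref{thm.giraud}. Related characterizations are Bourke's for strict 2-categories of internal categories \cite{Bourke}, and the theory of $(\infty,2)$-toposes of Abell\'an--Martini \cite{AM}. The latter imposes descent on all cartesian and cocartesian fibrations, along all partially lax colimits. We impose it on discrete fibrations only, and we recover the whole double $\infty$-category. Axioms on cores and full subcategories similar to (4) appear in the synthetic category theory of Cisinski, Cnossen, Nguyen and Walde \cite{CCNW}.

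\subsection*{Conventions}
We use the terminology of \cite{R2}, and cite its arXiv version of August 2024. We enlarge the universe when forming presheaves on a large $\infty$-category. Identity morphisms are denoted by $1$, and the symbol $\id$ is reserved for horizontal identities. Horizontal composition is denoted by $\odot$ and written in diagrammatic order.

\section{Preliminaries}\label{sec.prelim}

This section fixes notation and states the results from the literature that are used throughout. Those needed only for internal $\infty$-categories are recalled in Section \ref{sec.giraud}.

\subsection{Equipments}
A \emph{double $\infty$-category} is a functor $\cP:\Delta^\op\to\Cat$ satisfying the Segal condition. The objects of $\cP_1$ are the horizontal arrows, or \emph{proarrows}, and its morphisms are the 2-cells. A 2-cell \emph{lies over} its pair of vertical sides under the projection $\cP_1\to\cP_0\times\cP_0$, and is called (co)cartesian if it is so for this projection. We write $\cP(x,y)$ for the fiber over $(x,y)$, and $s^*:\cP_0\to\cP_n$ for the degeneracy.

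The vertical fragment $\Ver(\cP)$ has underlying $\infty$-category $\cP_0$. Its mapping Segal spaces have the spaces $\Map_{\cP_n}(s^*z,s^*x)$ as their $n$-simplices, oriented so that a 2-cell $\id_z\to\id_x$ over $(f,g)$ is an arrow $g\to f$. If they are all complete, then $\cP$ is \emph{locally complete} and $\Ver(\cP)$ is an $(\infty,2)$-category. An \emph{$\infty$-equipment} is a locally complete double $\infty$-category in which every vertical arrow $f$ has a companion $f_\circledast$ and a conjoint $f^\circledast$.

\begin{proposition}[{\cite[Propositions 2.22 and 2.23]{R2}}]\label{prop.equip}
A locally complete double $\infty$-category $\cP$ is an $\infty$-equipment if and only if $\cP_1\to\cP_0\times\cP_0$ is a cartesian fibration. In that case it is also a cocartesian fibration. The cartesian 2-cells into a proarrow are obtained by pasting it with a companionship counit on the left and a conjunction counit on the right. The cocartesian 2-cells out of it are obtained by pasting it with a conjunction unit on the left and a companionship unit on the right.
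\end{proposition}

\begin{notation}
We write $\Un(\cP)\to\Delta^\op$ for the cocartesian unstraightening of $\cP$. It contains $\cP_0$ as a full subcategory. For $Y\in\cP_n$, $Z\in\cP_m$ and $\alpha:[m]\to[n]$, the space of arrows $Y\to Z$ over $\alpha$ is
\[ \Map^\alpha(Y,Z)\simeq\Map_{\cP_m}(\alpha^*Y,Z). \]
In particular, an arrow from $e\in\cP_0$ to a proarrow $F$ is a 2-cell $\id_e\to F$.
\end{notation}

A \emph{lax functor} $\cP\to\cQ$ is a functor $\Un(\cP)\to\Un(\cQ)$ over $\Delta^\op$ that preserves the cocartesian arrows over inert maps \cite[Remark 3.4]{R2}. We call it \emph{fully faithful} if this functor is so. Lax functors between $\infty$-equipments preserve cartesian 2-cells; this is Shulman's theorem, in the form of \cite[Corollary 3.19]{R2}.

\subsection{Spans}
Let $\Sp(\cC)$ be the $\infty$-category of diagrams $x\leftarrow e\to y$ in $\cC$, and let $\Sp(x,y)$ be its fiber over $(x,y)$. We often name a span after its apex. A morphism $S'\to S$ over $(x'\to x,\ y'\to y)$ is a \emph{base change} if it exhibits $S'$ as the limit $x'\times_xS\times_yy'$. It is cocartesian for $\Sp(\cC)\to\cC\times\cC$ if it is an equivalence on apexes.

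If $\cA$ has pullbacks, then $\SSPAN(\cA)$ denotes the double $\infty$-category of spans in $\cA$. There is a functor
\[ \apex:\Un(\SSPAN(\cA))\to\cA \]
that sends a string of spans to its iterated fiber product. It restricts to the identity on $\cA$, and induces equivalences $\Map(a,Z)\simeq\Map_\cA(a,\apex\,Z)$ for $a\in\cA$.

\begin{theorem}[{Haugseng \cite[Corollaries 3.10 and 3.11]{Haugseng}}]\label{thm.haugseng}
Composition with $\apex$ identifies the lax functors $\cP\to\SSPAN(\cA)$ with the functors $\phi:\Un(\cP)\to\cA$ for which the inert arrows induce equivalences
\[ \phi(F_1,\dots,F_n)\simeq\phi(F_1)\times_{\phi(x_1)}\dots\times_{\phi(x_{n-1})}\phi(F_n) \]
for all strings of horizontal arrows $F_i:x_{i-1}\to x_i$.
\end{theorem}

\subsection{Tabulations and fibrations}

\begin{definition}\label{def.tab}
A 2-cell $\tau:\id_e\to F$ over $(p,q)$ is \emph{tabulating} if it induces equivalences $\Map_{\cP_0}(z,e)\simeq\Map_{\cP_1}(\id_z,F)$ for all $z$. The span $(p,q)$ is then the \emph{tabulation} of $F$, and is called a \emph{two-sided discrete fibration of $\cP$}. We say that $\cP$ \emph{has tabulations} if every horizontal arrow has one. An $\infty$-equipment is \emph{effective} if it has tabulations and all tabulating 2-cells are cocartesian.
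\end{definition}

A functor $(p,q):E\to A\times B$ of $\infty$-categories is a two-sided discrete fibration if it is conservative, $p$ is a cocartesian fibration whose cocartesian arrows are inverted by $q$, and $q$ is a cartesian fibration whose cartesian arrows are inverted by $p$. A map of such fibrations over $A\times B$ is an equivalence if it is so on fibers. As the fibers are spaces, this can be checked on groupoid cores.

\begin{definition}
Let $\cK$ be an $(\infty,2)$-category. A span in $\cK$ is a \emph{representable fibration} if each $\cK(z,-)$ sends it to a two-sided discrete fibration.

A \emph{comma object} of $f:x\to w$ and $g:y\to w$ is a span $x\xleftarrow{p}g\downarrow f\xrightarrow{q}y$ with a 2-cell $gq\to fp$ that each $\cK(z,-)$ sends to a comma $\infty$-category. We abbreviate $g\downarrow 1_w$ to $g\downarrow w$, and $1_w\downarrow f$ to $w\downarrow f$. The span $1_w\downarrow 1_w$ is denoted by $w^{[1]}$; its legs are $(\ev_1,\ev_0)$.
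\end{definition}

\section{Span representations}\label{sec.rep}

In this section we construct the span representation and determine when it is fully faithful. We fix a double $\infty$-category $\cP$ and put $\cC=\cP_0$. We regard $\cC$ as a full subcategory of $\PSh(\cC)$.

\begin{construction}
Let $t:\Un(\cP)\to\PSh(\cC)$ be the restricted Yoneda embedding, so that
\[ (tY)(z)=\Map_{\Un(\cP)}(z,Y)\simeq\Map_{\cP_n}(s^*z,Y) \qquad (Y\in\cP_n). \]
By the Segal condition for $\cP$, the functor $t$ satisfies the condition of Theorem \ref{thm.haugseng}. The \emph{span representation} is the lax functor
\[ \rho:\cP\to\SSPAN(\PSh(\cC)) \]
with $\apex\circ\rho\simeq t$. It sends $F:x\to y$ to the span $x\leftarrow tF\to y$, and $tF$ is representable exactly when $F$ has a tabulation. If $\cC$ has pullbacks and $\cP$ has tabulations, then $\rho$ factors through $\SSPAN(\cC)$ and is the functor constructed in \cite[Lemma 7.9]{R2}.
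\end{construction}

\begin{theorem}\label{thm.rep}
Let $\cP$ be an $\infty$-equipment.
\begin{enumerate}
\item If $\cP$ has tabulations, then $\rho$ is fully faithful if and only if $\cP$ is effective.
\item $\cP$ is fibrational in the sense of \cite[Definition 7.4]{R2} if and only if it is effective and $\cC$ has pullbacks.
\end{enumerate}
\end{theorem}

The proof follows three lemmas. The first applies to any double $\infty$-category.

\begin{lemma}\label{lem.ff}
Suppose that for every $Y=(F_1,\dots,F_n)\in\cP_n$, $n\geq0$, the presheaf $tY$ is represented by an arrow $\tau:w\to Y$ whose horizontal pasting $\id_w\to F_1\odot\dots\odot F_n$ is cocartesian. Then $\rho$ is fully faithful.
\end{lemma}
\begin{proof}
For $z\in\cC$ and any $Z$, the Yoneda lemma gives
\begin{equation}\label{eq.yoneda}
\Map(z,Z)\xrightarrow{\ \simeq\ }\Map(\rho z,\rho Z)\simeq\Map_{\PSh(\cC)}(z,tZ).
\end{equation}
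We must show that $\Map^\alpha(Y,Z)\to\Map^\alpha(\rho Y,\rho Z)$ is an equivalence for every $\alpha:[m]\to[n]$. Both sides decompose along the inert arrows out of $Z$, so we may assume $m\leq1$. Restricting $Y$ along an inert map, we may also assume $\alpha(0)=0$ and $\alpha(m)=n$. The case $m=0$ is then contained in \eqref{eq.yoneda}.

Let $m=1$, so that $Z$ is a horizontal arrow $z_0\to z_1$. Composition with $\tau$ and with the inert arrows $Z\to z_i$ gives a square
\[
\begin{tikzcd}
\Map^\alpha(Y,Z)\arrow[r]\arrow[d] & \Map(w,Z)\arrow[d]\\
\Map^{\{0\}}(Y,z_0)\times\Map^{\{n\}}(Y,z_1)\arrow[r] & \Map(w,z_0)\times\Map(w,z_1).
\end{tikzcd}
\]
It is a pullback because $\alpha^*\tau:\id_w\to\alpha^*Y$ is cocartesian. The functor $\rho$ maps it to the corresponding square for $\rho\tau$. That square is a pullback too: the morphism of spans $\alpha^*(\rho\tau)$ is the equivalence $t\tau$ on apexes, so it is cocartesian. By \eqref{eq.yoneda} and the case $m=0$, the map of squares is an equivalence at the three corners other than the upper left. Hence it is an equivalence there as well.
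\end{proof}

Now let $\cP$ be an $\infty$-equipment. A morphism from a span $S=(p,q):e\to x\times y$ in $\cC$ to $\rho F$ in $\Sp(x,y)$ is a 2-cell $\id_e\to F$ over $(p,q)$. Writing $\ell S$ for the cocartesian pushforward of $\id_e$ along $(p,q)$, we obtain an adjunction
\begin{equation}\label{eq.adj}
\ell:\Sp(x,y)\rightleftarrows\cP(x,y):\rho
\end{equation}
whenever $\cP$ has tabulations. Its counit at $F$ is invertible if and only if the tabulating 2-cell of $F$ is cocartesian. Moreover, by the definition of a cartesian 2-cell,
\begin{equation}\label{eq.bc}
F'\to F\text{ is cartesian}\quad\Longrightarrow\quad\rho F'\to\rho F\text{ is a base change.}
\end{equation}

\begin{lemma}\label{lem.key}
Let $\cP$ be effective. Let $\tau:\id_e\to F$ be a tabulating 2-cell for $F:x\to y$, and let $\sigma:\id_{e'}\to G$ be any cocartesian 2-cell, with $G:y\to z$. Then the fiber product $w=e\times_ye'$ exists, and the pasting $\id_w\to F\odot G$ of the restrictions of $\tau$ and $\sigma$ to $w$ is cocartesian. The same holds with left and right interchanged.
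\end{lemma}
\begin{proof}
Let $\sigma$ lie over $(r,u)$, and let $\chi:F'\to F$ be the cartesian 2-cell over $(1_x,r)$. By \eqref{eq.bc}, the tabulation of $F'$ is a fiber product $w=e\times_ye'$. Let $\tau':\id_w\to F'$ be its tabulating 2-cell. By the interchange law, the pasting in question is the composite
\[ \id_w\xrightarrow{\ \tau'\ }F'\simeq F'\odot\id_{e'}\xrightarrow{\ \chi\odot\sigma\ }F\odot G. \]
The first 2-cell is cocartesian because $\cP$ is effective. For the second, Proposition \ref{prop.equip} gives $\chi\simeq F\odot\epsilon_r$ and $\sigma\simeq\eta_r\odot\eta_u$. Here $\eta_r$ and $\epsilon_r$ are the conjunction unit and counit of $r$, and $\eta_u$ is the companionship unit of $u$. By a triangle identity, $\epsilon_r\odot\eta_r$ is the identity of $r^\circledast$. Thus $\chi\odot\sigma\simeq(F\odot r^\circledast)\odot\eta_u$, which is cocartesian by Proposition \ref{prop.equip}.
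\end{proof}

Recall that $\cP$ is \emph{tabular}, or \emph{has pullbacks}, in the sense of \cite{R2} if the relevant diagonal functor has a lax right adjoint. By \cite[Proposition 3.10]{R2}, this means that it has right adjoints in simplicial degrees $0$ and $1$ that commute with source and target.

\begin{lemma}\label{lem.tabular}
Suppose that $\cP$ has tabulations, and that $\cP_0$ and $\cP_1$ have pullbacks which are preserved by source and target. Then $\cP$ is tabular and has pullbacks.
\end{lemma}
\begin{proof}
The claim about pullbacks is immediate. For tabularity, the diagonal is $\cP_0\to\cP_1$ in degree $0$, and this has the right adjoint $t$. Since $[1]\times[1]=[2]\cup_{[1]}[2]$, in degree $1$ it is
\[ (s_0^*,s_1^*):\cP_1\to\cP_2\times_{\cP_1}\cP_2, \]
where the fiber product is formed using $d_1^*$ twice. An object of the target consists of $F:x\to y$, $G:x'\to y'$, $H:x\to x'$ and $K:y\to y'$, with identifications $F\odot K\simeq J\simeq H\odot G$.

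Let $K':tF\to y'$ be the restriction of $K$ along $tF\to y$. For a proarrow $M:a\to b$ we have
\[ \Map_{\cP_2}(s_0^*M,(F,K))\simeq\Map(a,tF)\times_{\Map(a,y)}\Map(M,K)\simeq\Map(M,K'). \]
Likewise $\Map_{\cP_2}(s_1^*M,(H,G))\simeq\Map(M,H')$ for the restriction $H':x\to tG$ of $H$. So the right adjoint exists and has the value $K'\times_JH'$. The source of this proarrow is $tF\times_xx\simeq tF$ and its target is $y'\times_{y'}tG\simeq tG$, compatibly with the counits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rep}]
(1) If $\rho$ is fully faithful, then the counits of \eqref{eq.adj} are invertible, so $\cP$ is effective. Conversely, let $\cP$ be effective. The hypothesis of Lemma \ref{lem.ff} is trivial for $n=0$. It follows for all $n$ by induction from Lemma \ref{lem.key}, since $t(F_1,\dots,F_n)\simeq tF_1\times_{x_1}t(F_2,\dots,F_n)$.

(2) Necessity is part of the definition. Suppose that $\cP$ is effective and that $\cC$ has pullbacks. By (1), the functor $\rho:\cP_1\to\Sp(\cC)$ is fully faithful. By \eqref{eq.adj} and \eqref{eq.bc}, it has the left adjoint $\ell$. So $\cP_1$ is closed under pullbacks in $\Sp(\cC)$, and Lemma \ref{lem.tabular} applies. Condition (1) of \cite[Theorem 7.1]{R2} holds by assumption, and condition (2) is the case of Lemma \ref{lem.key} in which $\sigma$ is tabulating.
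\end{proof}

\section{Calculi of spans}\label{sec.calc}

We now describe the image of the span representation and use it to classify effective $\infty$-equipments.

\subsection{The axioms}

\begin{definition}
A \emph{calculus of spans} on an $\infty$-category $\cC$ is a replete full subcategory $\cD\subset\Sp(\cC)$ with the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item All base changes of spans in $\cD$ exist and lie in $\cD$.
\item Each fiber $\cD(x,y)\subset\Sp(x,y)$ is reflective. We write $L$ for the reflector, and call the morphisms that it inverts \emph{local equivalences}.
\item If $u$ is a local equivalence in $\Sp(y,z)$, then so are $D\times_yu$ and $u\times_zD'$ for all $D\in\cD(x,y)$ and $D'\in\cD(z,w)$.
\end{enumerate}
The fiber products in (D3) exist by (D1). Write $\Gamma_f$ for the span $(1,f)$. The calculus is \emph{complete} if, in addition:
\begin{enumerate}[label=(D\arabic*),start=4]
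\item Each map $\Map_\cC(z,x)\to\cD(z,x)^\simeq$, $f\mapsto L\Gamma_f$, is a monomorphism of spaces.
\end{enumerate}
\end{definition}

Axiom (D3) is modeled on the compatibility condition in Day's reflection theorem \cite{Day}. It asks only for composition with spans in $\cD$. For profunctors, local equivalences are not stable under composition with arbitrary spans.

\begin{example}
Let $\cC$ have finite limits and a factorization system that is stable under pullback. The spans $e\to x\times y$ in the right class form a calculus, since local equivalences are then stable under pullback and pushforward between slices of $\cC$. If the right class contains all diagonals, then $L\Gamma_f\simeq\Gamma_f$ and the calculus is complete.
\end{example}

We write $T_x$ for the reflection of the identity span on $x$. The following is a form of the Yoneda lemma, cf.\ \cite[Proposition 7.13]{R2}.

\begin{lemma}\label{lem.yoneda}
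For every $S\in\Sp(x,y)$, the map $S\to T_x\times_xS$ is a local equivalence.
\end{lemma}
\begin{proof}
The maps $S\to LS$, $LS\to T_x\times_xLS$ and $T_x\times_xS\to T_x\times_xLS$ are local equivalences, the last two by (D3). Now use two-out-of-three.
\end{proof}

\subsection{The equipment of a calculus}

\begin{construction}
For a calculus $\cD$ on $\cC$, let $\Un(\SSPAN(\cC,\cD))$ be the full subcategory of $\Un(\SSPAN(\PSh(\cC)))$ spanned by the objects of $\cC$ and the strings of spans in $\cD$.
\end{construction}

\begin{proposition}\label{prop.constr}
This defines a double $\infty$-category $\SSPAN(\cC,\cD)$ with $\id_x\simeq T_x$ and $D\odot D'\simeq L(D\times_yD')$. It is locally complete if and only if $\cD$ is complete. In that case it is an effective $\infty$-equipment whose two-sided discrete fibrations are the spans in $\cD$.
\end{proposition}
\begin{proof}
By (D1), a unit $S\to LS$ is also a reflection of $S$ into the whole of $\cD\subset\Sp(\cC)$. It does not change the feet of $S$. Hence applying $L$ termwise reflects strings of spans in $\cC$ into strings of spans in $\cD$.

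Let $Y$ be a string of $n$ spans in $\cD$, let $\alpha:[m]\to[n]$, and form $\alpha^*Y$ in $\SSPAN(\PSh(\cC))$. Its terms are composites of spans in $\cD$, possibly empty ones, so they lie in $\cC$. We claim that $Y\to\alpha^*Y\to L\alpha^*Y$ is a cocartesian lift of $\alpha$ in the subcategory. This holds if $\beta^*\alpha^*Y\to\beta^*L\alpha^*Y$ is termwise a local equivalence for every $\beta:[k]\to[m]$. Each term has the form
\[ S_1\times_{x_1}\dots\times_{x_{r-1}}S_r\longrightarrow LS_1\times_{x_1}\dots\times_{x_{r-1}}LS_r, \]
where the $S_i$ are composites of spans in $\cD$. Replace the factors one at a time. At each step the other factors are composites of spans in $\cD$, so each step is a local equivalence by repeated use of (D3). This proves the claim. For inert $\alpha$ no reflection is needed, so the Segal condition is inherited.

The source-target projection is $\cD\to\cC\times\cC$, which is a cartesian fibration by (D1). As $T_z$ is the reflection of the identity span, a 2-cell $\id_z\to D$ is a map from $z$ to the apex $e$ of $D$. So $D$ is its own tabulation. The tabulating 2-cell is cocartesian, because the morphism from the identity span on $e$ to $D$ is cocartesian in $\Sp(\cC)$. By Proposition \ref{prop.equip}, only the claim about completeness remains.

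Fix $z$ and $x$. For $f,g:z\to x$, let $X(f,g)$ be the space of 2-cells $\id_z\to\id_x$ over $(f,g)$. Up to orientation, these are the arrow spaces of the vertical mapping Segal space $X$. Let $\eta_f:\id_z\to L\Gamma_f$ be the 2-cell over $(1,f)$ given by the unit. Both maps in
\[ \Gamma_f\times_xT_x\to L\Gamma_f\times_xT_x\to L\Gamma_f\odot\id_x\simeq L\Gamma_f \]
are local equivalences, and the source lies in $\cD$ by (D1). So the composite is invertible. Mapping $\Gamma_g$ into it gives an equivalence
\[ X(f,g)\simeq\Map_{\cD(z,x)}(L\Gamma_g,L\Gamma_f),\qquad\theta\mapsto\hat\theta, \]
characterized by $\hat\theta\,\eta_g\simeq\eta_f\odot\theta$. It preserves identities. It also preserves composition up to homotopy, because the interchange law gives
\[ \hat\theta\,\hat\theta'\eta_h\simeq\hat\theta(\eta_g\odot\theta')\simeq\eta_f\odot\theta\odot\theta' \qquad (\theta'\in X(g,h)). \]
So $\theta$ is invertible if and only if $\hat\theta$ is. Now let $g$ vary. The space of invertible arrows of $X$ with one end at $f$ is thus the fiber of $g\mapsto L\Gamma_g$ over $L\Gamma_f$. Completeness of $X$ says that the former is contractible for all $f$, and (D4) says the same of the latter.
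\end{proof}

\subsection{The classification theorem}
We write $\cD_\cP$ for the class of two-sided discrete fibrations of $\cP$. A lax functor \emph{preserves tabulations} if it sends each tabulating arrow $e\to F$ of $\Un(\cP)$ to a tabulating arrow. A \emph{morphism of calculi} $(\cC,\cD)\to(\cC',\cD')$ is a functor $\cC\to\cC'$ that sends $\cD$ into $\cD'$ and preserves the base changes of spans in $\cD$.

\begin{theorem}\label{thm.class}
Let $\cP$ be an effective $\infty$-equipment. Then $\cD_\cP$ is a complete calculus on $\cP_0$, and $\rho$ induces an equivalence of double $\infty$-categories
\[ \cP\simeq\SSPAN(\cP_0,\cD_\cP). \]
The assignment $\cP\mapsto(\cP_0,\cD_\cP)$ is an equivalence from the $\infty$-category of effective $\infty$-equipments and tabulation-preserving lax functors to the $\infty$-category of complete calculi and their morphisms.
\end{theorem}
\begin{proof}
Axiom (D1) follows from \eqref{eq.bc}, and (D2) from \eqref{eq.adj}, with $L=\rho\ell$. In particular, a map $S\to\rho G$ is a local equivalence if and only if the corresponding 2-cell is cocartesian. Let $S\to S'$ be a local equivalence in $\Sp(y,z)$, let $G=\ell S'$, and let $F:x\to y$ be a proarrow. In
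\[ \rho F\times_yS\to\rho F\times_yS'\to\rho(F\odot G), \]
the second map and the composite are local equivalences by Lemma \ref{lem.key}. Hence so is the first map. Together with the mirror argument, this proves (D3).

By Theorem \ref{thm.rep}, $\rho$ is an equivalence from $\Un(\cP)$ to $\Un(\SSPAN(\cP_0,\cD_\cP))$ over $\Delta^\op$. An equivalence preserves all cocartesian arrows, so it is an equivalence of double $\infty$-categories. Proposition \ref{prop.constr} now gives (D4). It also shows that every complete calculus arises from an effective $\infty$-equipment.

It remains to compute the morphisms. Let $\cQ$ be effective as well. The functors $t$ of $\cP$ and $t'$ of $\cQ$ take values in $\cP_0$ and $\cQ_0$, and are right adjoint to the inclusions. By Theorems \ref{thm.haugseng} and \ref{thm.rep}, the assignment $h\mapsto\phi=t'h$ identifies the lax functors $h:\cP\to\cQ$ with the functors $\phi:\Un(\cP)\to\cQ_0$ that satisfy the condition of Theorem \ref{thm.haugseng} and send every proarrow to a span in $\cD_\cQ$. We have $\phi|_{\cP_0}=h_0$. The lax functor $h$ preserves tabulations if and only if $\phi$ inverts the counits $tF\to F$ for all proarrows $F$.

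Suppose that it does. Then $h_0$ sends $\cD_\cP$ into $\cD_\cQ$. Since $h$ preserves cartesian 2-cells, \eqref{eq.bc} shows that $h_0$ is a morphism of calculi. In particular it preserves the fiber products $tY=tF_1\times_{x_1}\dots\times_{x_{n-1}}tF_n$. So $\phi$ inverts the counits $tY\to Y$ for all $Y\in\Un(\cP)$.

Restriction to the coreflective subcategory $\cP_0$ is an equivalence from the functors that invert all counits to $\Fun(\cP_0,\cQ_0)$, with inverse $k\mapsto kt$. If $k$ is a morphism of calculi, then $kt$ satisfies the two conditions above. So $h\mapsto h_0$ is an equivalence from tabulation-preserving lax functors to morphisms of calculi.
\end{proof}

Together with Theorem \ref{thm.rep}(2), this proves Theorem \ref{intro.class}.

\begin{corollary}\label{cor.span}
An $\infty$-equipment $\cP$ is equivalent to $\SSPAN(\cC)$ for some $\infty$-category $\cC$ with pullbacks if and only if every proarrow is the target of a cocartesian 2-cell out of an identity proarrow, and all such 2-cells are tabulating.
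\end{corollary}
\begin{proof}
In $\SSPAN(\cC)$, a 2-cell out of an identity is cocartesian, or tabulating, exactly when it is invertible on apexes. Conversely, the conditions say that $\cP$ is effective and that $\cD_\cP=\Sp(\cP_0)$. Applying (D1) to identity spans shows that $\cP_0$ has pullbacks. So $\cP\simeq\SSPAN(\cP_0,\Sp(\cP_0))=\SSPAN(\cP_0)$.
\end{proof}

\section{Representable fibrations}\label{sec.comma}

This section compares the two-sided discrete fibrations of an equipment with the representable fibrations of its vertical fragment.

\subsection{The role of comma objects}

\begin{theorem}\label{thm.comma}
Let $\cP$ be a locally complete double $\infty$-category and $\cK=\Ver(\cP)$. If $\cK$ has comma objects, then every two-sided discrete fibration of $\cP$ is a representable fibration. If $\cP$ is an $\infty$-equipment with tabulations, the converse holds.
\end{theorem}

The proof uses the following lemma. Its hypothesis is suggested by Street's description of fibrations as algebras \cite{Street}.

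\begin{lemma}\label{lem.retract}
Let $(p,q):E\to A\times B$ be a conservative functor of $\infty$-categories. Regard $R=p\downarrow A$ as lying over $A\times B$ by $(e,pe\to a)\mapsto(a,qe)$. Suppose that the inclusion $\eta:E\to R$ has a retraction $\lambda$ over $A\times B$. Then $p$ is a cocartesian fibration whose cocartesian arrows are inverted by $q$.
\end{lemma}
\begin{proof}
The functor $R\to A$ is a cocartesian fibration. Its cocartesian arrows are those with invertible $E$-component, so they lie over equivalences in $B$. Applying $\lambda$ to them, we see that every arrow $pe\to a$ has a lift starting at $e$ that is inverted by $q$. It therefore suffices to show that every $\phi:e\to e'$ inverted by $q$ is $p$-cocartesian.

Factor $\eta\phi$ as $\eta e\xrightarrow{c}\xi\xrightarrow{v}\eta e'$, with $c$ cocartesian and $v$ over an identity in $A$. Then $v$ lies over an equivalence in $A\times B$, so $\lambda v$ is invertible. For $e''\in E$ and $\beta:pe'\to pe''$, put $\gamma=\beta\circ p\phi$. We have a commutative diagram of spaces of arrows over $\beta$ and $\gamma$:
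\[
\begin{tikzcd}
\Map_E^\beta(e',e'')\arrow[r,"v^*\eta"]\arrow[d,"\phi^*"'] & \Map_R^\beta(\xi,\eta e'')\arrow[r,"\lambda"]\arrow[d,"c^*"] & \Map_E^\beta(\lambda\xi,e'')\arrow[d,"(\lambda c)^*"]\\
\Map_E^\gamma(e,e'')\arrow[r,"\eta"] & \Map_R^\gamma(\eta e,\eta e'')\arrow[r,"\lambda"] & \Map_E^\gamma(e,e'').
\end{tikzcd}
\]
Both rows compose to equivalences. So $\phi^*$ is a retract of the equivalence $c^*$, and is itself an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.comma}]
Suppose that $\cK$ has comma objects, and let $\tau:\id_e\to F$ be tabulating over $(p,q):e\to x\times y$. The comma objects $e^{[1]}$, $p\downarrow x$ and $y\downarrow q$ represent the presheaves $t(\id_e)$, $t(\id_x,F)$ and $t(F,\id_y)$. Horizontal pasting $d_1^*:\cP_2\to\cP_1$ therefore gives maps of spans
\[ \lambda:p\downarrow x\to e,\qquad\lambda':y\downarrow q\to e. \]
They are retractions of the inclusions $\eta$ and $\eta'$, which are induced by $s_0^*$ and $s_1^*$.

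Let $\theta$ be the universal 2-cell from the identity proarrow on $e^{[1]}$ to $\id_e$. The arrows $s_0^*\tau\circ s_1^*\theta$ and $s_1^*\tau\circ s_0^*\theta$ of $\cP_2$ classify maps
\[ j:e^{[1]}\to p\downarrow x,\qquad j':e^{[1]}\to y\downarrow q. \]
The functor $d_1^*$ sends both arrows to $\tau\circ\theta$. Hence $\lambda j\simeq\lambda'j'$.

Now apply $\cK(z,-)$, and call the resulting span $E\to A\times B$. For an arrow $\phi:\epsilon\to\epsilon'$ of $E$, we have $j\phi=(\epsilon,p\phi)$ and $j'\phi=(q\phi,\epsilon')$. Suppose that $p\phi$ and $q\phi$ are invertible, and consider the canonical arrows
\[ 1_\epsilon\xrightarrow{\ \omega\ }\phi\xrightarrow{\ \omega'\ }1_{\epsilon'} \]
of $\Fun([1],E)$. The components of $j\omega$ are $1_\epsilon$ and $p\phi$, and those of $j'\omega'$ are $q\phi$ and $1_{\epsilon'}$. So both are invertible. As $\lambda j\simeq\lambda'j'$, the arrow $\lambda'j'\omega$ is invertible too. Therefore
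\[ \phi\simeq\lambda'\eta'\phi\simeq\lambda'j'\omega'\circ\lambda'j'\omega \]
is invertible, and $E\to A\times B$ is conservative. By Lemma \ref{lem.retract} for $\lambda$ and its dual for $\lambda'$, it is a two-sided discrete fibration.

For the converse, let $f:x\to w$ and $g:y\to w$ be arrows, and let $c$ be the tabulation of the restriction of $\id_w$ along $(f,g)$. By \eqref{eq.bc}, $c$ carries a 2-cell for which the comparison functor
\[ \cK(z,c)\to\cK(z,g)\downarrow\cK(z,f) \]
is an equivalence on cores. By assumption this is a map of two-sided discrete fibrations over $\cK(z,x)\times\cK(z,y)$, so it is an equivalence.
\end{proof}

\begin{example}\label{ex.graphs}
Let $\Phi$ be the free category functor on reflexive directed multigraphs. Consider the ordinary equipment $\cG$ whose objects and arrows are these graphs and their morphisms, and whose proarrows $x\to y$ are the functors $(\Phi y)^\op\times\Phi x\to\mathrm{Set}$. Its 2-cells and composition are those of profunctors. Free categories have no non-identity isomorphisms and $\Phi$ is faithful, so $\cG$ is locally complete. Thus it is an $\infty$-equipment.

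A 2-cell $\id_z\to F$ over $(f,g)$ is a family of elements $\xi_v\in F(gv,fv)$ that is natural along the edges of $z$. So $F$ has the following tabulation $tF$. Its vertices are the triples $(a,b,\xi)$ with $\xi\in F(b,a)$. Its edges $(a,b,\xi)\to(a',b',\xi')$ are the pairs of edges $k:a\to a'$ and $l:b\to b'$ with $k\cdot\xi=\xi'\cdot l$. A map $tF\to tG$ over $x\times y$ is a family of functions $F(b,a)\to G(b,a)$ that preserves these relations. Taking $k$ or $l$ degenerate, we see that this is exactly a natural transformation. So the right adjoint in \eqref{eq.adj} is fully faithful and $\cG$ is effective. By Theorem \ref{thm.rep} it is fibrational, and in particular tabular.

Let $I$ be the graph with two vertices and one nondegenerate edge between them. The terminal proarrow $I\to I$ has tabulation $I\times I$. Mapping the one-point graph into this span gives
\[ \Phi(I\times I)\to[1]\times[1]. \]
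The fibers of this functor are points, so it would be an equivalence if it were a two-sided discrete fibration. But $\Phi(I\times I)$ has three arrows from $(0,0)$ to $(1,1)$. Hence the tabulation is not a representable fibration.
\end{example}

\begin{remark}
The proof of \cite[Proposition 6.22]{R2} uses an equivalence of vertical mapping $\infty$-categories that \cite[Proposition 3.15]{R2} provides for normal lax adjunctions. Example \ref{ex.graphs} shows that some such hypothesis is necessary. The applications to $\CCAT(\cE)$ are unaffected, because its vertical fragment has comma objects and Theorem \ref{thm.comma} applies.
\end{remark}

\subsection{Equipments with a given vertical fragment}

\begin{theorem}\label{thm.vert}
Let $\cK$ be an $(\infty,2)$-category with comma objects and underlying $\infty$-category $\cC$. For a class $\cD$ of spans in $\cC$, the following are equivalent:
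\begin{enumerate}
\item $\cD=\cD_\cP$ for an effective $\infty$-equipment $\cP$ with $\Ver(\cP)\simeq\cK$;
\item $\cD$ is a calculus that contains every $x^{[1]}$ and consists of representable fibrations.
\end{enumerate}
In this case $\cP\simeq\SSPAN(\cC,\cD)$.
\end{theorem}

We need Street's fibrational Yoneda lemma \cite{Street}, whose proof carries over.

\begin{lemma}\label{lem.street}
Let $\delta:x\to x^{[1]}$ be the diagonal. For every representable fibration $e\in\Sp(x,x)$, the map $\delta^*:\Map_{\Sp(x,x)}(x^{[1]},e)\to\Map_{\Sp(x,x)}(x,e)$ is an equivalence.
\end{lemma}
\begin{proof}
For $a,b:z\to x$, let $e[a,b]$ be the fiber of $\cK(z,e)$ over $(a,b)$. It is covariant in $a$. Let $\theta:\ev_0\to\ev_1$ be the universal 2-cell, and consider
\[ \kappa:e[1,1]\xrightarrow{\ \ev_0^*\ }e[\ev_0,\ev_0]\xrightarrow{\ \theta_!\ }e[\ev_1,\ev_0]. \]
As $\theta\delta$ is the identity, $\delta^*\kappa\simeq1$. The universal property of $x^{[1]}$ gives a 2-cell $\epsilon:\delta\,\ev_0\to1$ with $\ev_1\epsilon\simeq\theta$ and $\ev_0\epsilon\simeq1$. For $\sigma\in e[\ev_1,\ev_0]$, the arrow $\sigma\epsilon:\sigma\delta\,\ev_0\to\sigma$ lies over $(\theta,1)$, and is natural in $\sigma$. Hence $\kappa\delta^*\simeq1$.
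\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.vert}]
That (1) implies (2), and the last assertion, follow from Theorems \ref{thm.class} and \ref{thm.comma}, since $x^{[1]}$ tabulates $\id_x$.

Assume (2) and put $\cP=\SSPAN(\cC,\cD)$. By Lemma \ref{lem.street}, $\delta:x\to x^{[1]}$ is the reflection $x\to T_x$. Let $\cK_v$ be the double $\infty$-category with vertical fragment $\cK$ in which every string of horizontal arrows is of the form $s^*x$ \cite[Notation 2.6]{R2}. We verify the hypothesis of Lemma \ref{lem.ff} for $\cK_v$.

For $s^*x\in(\cK_v)_n$, the presheaf $t(s^*x)$ is represented by the $n$-fold composite $w=x^{[1]}\times_x\dots\times_xx^{[1]}$. The diagonal $\delta_n:x\to w$ is a local equivalence by (D3). Let $\tau:\id_w\to\id_x$ be the pasting of the universal 2-cells. To see that $\tau$ is cocartesian, take $f,g:x\to y$. The 2-cells $\id_x\to\id_y$ over $(f,g)$ form the space $\Map_{\Sp(x,x)}(x,g\downarrow f)$. We must show that composition with $\tau$ is an equivalence from this space to $\Map_{\Sp(x,x)}(w,g\downarrow f)$. It is a section of $\delta_n^*$, because $\tau$ restricts to the identity along $\delta_n$. And $\delta_n^*$ is an equivalence, because $g\downarrow f$ is a base change of $y^{[1]}$ and so lies in $\cD$.

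Thus the span representation of $\cK_v$ is a fully faithful functor $j:\Un(\cK_v)\to\Un(\cP)$. It preserves the cocartesian arrows $x\to s^*x$, since their images are given termwise by $\delta$. Every cocartesian arrow of $\Un(\cK_v)$ has the form $s^*x\to s^*x$ under $x$, so $j$ preserves it by cancellation. Hence $j$ is a strict functor $\cK_v\to\cP$. It is the identity in degree $0$ and fully faithful in every degree, so it induces an equivalence $\cK\simeq\Ver(\cP)$. In particular $\cP$ is locally complete, and Proposition \ref{prop.constr} gives (1).
\end{proof}

\section{Recognizing internal \texorpdfstring{$\infty$}{infinity}-categories}\label{sec.giraud}

In this last section we characterize the equipments $\CCAT(\cE)$. By Theorem \ref{thm.class}, it is enough to recognize the underlying $\infty$-category and the class of two-sided discrete fibrations.

\subsection{Recollections}\label{ssec.recall}
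Let $\cE$ be an $\infty$-topos. We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item The $\infty$-category $\CCAT(\cE)_0=\Cat(\cE)$ of complete Segal objects in $\cE$ is equivalent to that of limit-preserving functors $\cE^\op\to\Cat$. It is presentable and cartesian closed, and is generated under colimits by the objects $a$ and $a\times[1]$ with $a\in\cE$ \cite{Martini}. The vertical fragment $\CAT(\cE)$ has comma objects, computed sectionwise.
\item The equipment $\CCAT(\cE)$ is fibrational. A span in it is a two-sided discrete fibration if and only if it is a representable fibration, if and only if it is a two-sided discrete fibration sectionwise \cite[Propositions 7.5 and 8.12]{R2}.
\item Left fibrations satisfy descent: the functor $X\mapsto\LFib_\cE(X)$ sends colimits in $\Cat(\cE)$ to limits. It is naturally equivalent to $\Fun_\cE(X,\Omega)$, where $\Omega$ is the universe of $\cE$ \cite[Section 4 and Theorem 4.5.1]{Martini}. In particular, $\LFib_\cE(X\times[n])\simeq\Fun([n],\LFib_\cE(X))$, naturally in $[n]$.
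\item For $\infty$-categories $A$ and $B$, two-sided discrete fibrations over $A\times B$ are equivalent to left fibrations over $A\times B^\op$, naturally in $A$ and $B$ \cite[Section 2]{HHLN}.
\end{enumerate}

\begin{lemma}\label{lem.collage}
Every two-sided discrete fibration of $\CCAT(\cE)$ is a comma span.
\end{lemma}
\begin{proof}
Choose a geometric embedding $i:\cE\to\PSh(T)$. A proarrow $F$ is equivalent to $i^*i_*F$, where $i_*F$ is a diagram $P:T^\op\to\Cat/[1]$ of correspondences \cite[Example 4.2]{R2}. The map $P\to[1]\times P$ is a 2-cell from $i_*F$ to an identity proarrow. It is pointwise cartesian by the proof of \cite[Lemma 7.7]{R2}, and hence cartesian by \cite[Proposition 2.26]{R2}. The strict functor $i^*$ sends it to a cartesian 2-cell from $F$ to an identity proarrow. Now apply \eqref{eq.bc}.
\end{proof}

\begin{corollary}
Every effective $\infty$-equipment whose vertical fragment is $\CAT(\cE)$ is equivalent to $\CCAT(\cE)$.
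\end{corollary}
\begin{proof}
The comma spans and the representable fibrations coincide, so Theorem \ref{thm.vert} allows only one calculus.
\end{proof}

\subsection{The axioms}
Let $\cP$ be an $\infty$-equipment, and put $\cK=\Ver(\cP)$ and $\cC=\cP_0$. An object $x$ is a \emph{groupoid} if every $\cK(z,x)$ is a space. A \emph{full subobject} of $x$ is an arrow $m:x'\to x$, taken up to equivalence, for which every $\cK(z,m)$ is fully faithful. Such an arrow is a monomorphism in $\cC$.

A \emph{cylinder} on $z$ is an object $z\otimes[1]$ with a 2-cell $i_0\to i_1$ between arrows $z\to z\otimes[1]$ that induces equivalences
\[ \Map_\cC(z\otimes[1],x)\simeq\Map([1],\cK(z,x)). \]
The identity 2-cell of $1_z$ gives a projection $\pi:z\otimes[1]\to z$.

\begin{definition}\label{def.giraud}
We consider the following conditions on $\cP$.
\begin{enumerate}[label=(G\arabic*)]
\item $\cP$ is effective, and $\cD_\cP$ is the class of all representable fibrations.
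\item $\cC$ is presentable, and $\cP(-,-)$, made contravariant in both variables by restriction, sends small colimits in each variable to limits.
\item Every $z$ has a cylinder, and for every $y$ there are equivalences
\[ \cP(z\otimes[1],y)\simeq\Fun([1],\cP(z,y)),\qquad\cP(y,z\otimes[1])\simeq\Fun([1]^\op,\cP(y,z)) \]
under which restriction along $i_0$, $i_1$ and $\pi$ becomes $\ev_0$, $\ev_1$ and $\const$.
\item The inclusion of the groupoids into $\cC$ has a right adjoint $(-)^\simeq$. For every $x$, it induces a bijection from the full subobjects of $x$ to the subobjects of $x^\simeq$ among groupoids.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm.giraud}
An $\infty$-equipment $\cP$ satisfies \textup{(G1)--(G4)} if and only if it is equivalent to $\CCAT(\cE)$ for an $\infty$-topos $\cE$. In that case $\cE$ is the $\infty$-category of groupoids in $\cP$.
\end{theorem}

\begin{remark}
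Each of (G1), (G3) and (G4) excludes a natural example. Condition (G1) excludes ordinary categories with set-valued profunctors, since a groupoid with nontrivial automorphisms is a representable fibration over $\ast\times\ast$. Condition (G3) excludes $\SSPAN(\cE)$ for nontrivial $\cE$, where $z\otimes[1]\simeq z$. Condition (G4) excludes idempotent complete $\infty$-categories, whose full subobjects must be closed under retracts.
\end{remark}

\begin{proof}[Proof of necessity in Theorem \ref{thm.giraud}]
Let $\cP=\CCAT(\cE)$. Condition (G1) is fact (b). Unstraightening (d) gives an equivalence over $\Cat\times\Cat$ between the $\infty$-category of two-sided discrete fibrations $E\to A\times B$ and that of triples consisting of $A$, $B$ and a left fibration over $A\times B^\op$. In both, limits are computed componentwise. Taking limit-preserving functors out of $\cE^\op$ and using (b), we obtain a natural equivalence
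\[ \cP(X,Y)\simeq\LFib_\cE(X\times Y^\op). \]
The cylinder on $Z$ is $Z\times[1]$, so (G2) and (G3) follow from (a) and (c).

The groupoids are the objects of $\cE$, the core of $X$ is $X_0$, and full faithfulness can be tested sectionwise \cite[Remark 8.4 and Proposition 8.22]{R2}. For a subobject $U\subset X_0$, the full subcategories of the $X(a)$ spanned by $\Map(a,U)$ form a sheaf. This construction is inverse to taking cores, which proves (G4).
\end{proof}

\subsection{The nerve}
From now on we assume (G1)--(G4), and write $\cE\subset\cC$ for the full subcategory of groupoids. By (G1) and Theorem \ref{thm.comma}, $\cK$ has comma objects. Because cylinders exist, the terminal object $\ast$ of $\cC$ satisfies $\cK(z,\ast)\simeq\ast$. So (G1) and \eqref{eq.bc} identify $\cP(x,\ast)$ with the full subcategory
\[ \LFib(x)\subset\cC_{/x} \]
of arrows that are representably left fibrations, and restriction with pullback.

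\begin{lemma}
The $\infty$-category $\cE$ is an $\infty$-topos. The functor
\[ N:\cC\to\Cat(\cE),\qquad Nx=\cK(-,x)|_{\cE}, \]
has a left adjoint $|-|$ with $|a|\simeq a$ and $|a\times[1]|\simeq a\otimes[1]$ for $a\in\cE$. Moreover, $N$ preserves comma objects and left fibrations, and $(Nx)_0\simeq x^\simeq$.
\end{lemma}
\begin{proof}
The subcategory $\cE=\LFib(\ast)$ is reflective in $\cC$ by (D2), and closed under colimits by (G4). So it is presentable. For $a\in\cE$ we have $\LFib(a)=\cE_{/a}$, since a functor to a space is a left fibration exactly when its source is a space. By (G2), the functor $a\mapsto\cE_{/a}$ sends colimits to limits. Hence $\cE$ is an $\infty$-topos \cite[Theorems 6.1.0.6 and 6.1.3.9, Proposition 6.1.3.10]{HTT}.

The spaces of objects and arrows of $\cK(z,x)$ are represented by $x$ and $x^{[1]}$. So $\cK(-,x)$ sends colimits to limits, and $Nx$ is a sheaf. The objects $X$ for which $\Map(X,N-)$ is corepresentable are closed under colimits. They include $a$ and $a\times[1]$, with the stated corepresenting objects. By (a), the left adjoint exists. The remaining claims hold sectionwise by the definitions.
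\end{proof}

\begin{lemma}\label{lem.cons}
The functor $N$ is conservative.
\end{lemma}
\begin{proof}
We first show that restriction $\cP(x,y)\to\cP(x^\simeq,y)$ is conservative. Let $\phi$ be a morphism that it inverts. Consider the subpresheaf $R\subset\Map_\cC(-,x)$ of the arrows $f$ for which $f^*\phi$ is invertible. By (G2), $R$ sends colimits to limits. So it is represented by a monomorphism $m:x'\to x$ \cite[Proposition 5.5.2.2]{HTT}. By (G3), an arrow $z\otimes[1]\to x$ lies in $R$ if and only if both of its ends do. This says that $m$ is a full subobject. The arrow $x^\simeq\to x$ factors through $m$, so $m^\simeq$ is invertible. By (G4), $m$ is invertible, and hence so is $\phi$. The same argument applies in the second variable.

Now let $f:x\to y$ be an arrow with $Nf$ invertible, and consider the morphism $x^{[1]}\to f\downarrow f$ of $\cD_\cP(x,x)$. Its base change to $x^\simeq\times x^\simeq$ is a map between groupoids. On $\Map(a,-)$, for $a\in\cE$, this map is
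\[ \Map(a,x^{[1]})\to\Map(a,f\downarrow f), \]
which is an equivalence because $\cK(a,f)$ is fully faithful. So the base change is invertible. By the first paragraph, $x^{[1]}\to f\downarrow f$ is invertible, which means that $f$ is a full subobject. As $f^\simeq$ is invertible, so is $f$ by (G4).
\end{proof}

We write $u:X\to N|X|$ for the unit of the adjunction.

\begin{lemma}\label{lem.lfib}
For every $X\in\Cat(\cE)$, the functor
\[ \Psi_X:\LFib(|X|)\to\LFib_\cE(X),\qquad e\mapsto X\times_{N|X|}Ne, \]
is an equivalence.
\end{lemma}
\begin{proof}
Since $N$ preserves pullbacks, $\Psi_X$ is natural in $X$. Both sides send colimits to limits, by (G2) and (c). So it suffices to treat $X=a$ and $X=a\times[1]$. In the first case $\Psi_X$ is the identity of $\cA=\cE_{/a}$.

In the second case, (G3) and (c) identify $\Psi_X$ with an endofunctor $\Psi$ of $\Fun([1],\cA)$. By naturality it satisfies $\ev_i\Psi\simeq\ev_i$ and $\Psi\,\const\simeq\const$. Thus $\Psi$ is given by a natural transformation $\gamma:\ev_0\to\ev_1$ that is invertible on constant arrows. Naturality of $\gamma$ along the counit $\const\,\ev_0\to1$ shows that $\gamma$ is the composite of the automorphism $\gamma\,\const\,\ev_0$ of $\ev_0$ with the tautological transformation $\ev_0\to\ev_1$. So $\Psi$ is equivalent to the identity functor.
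\end{proof}

\begin{lemma}\label{lem.unit}
The unit $u:X\to N|X|$ is an equivalence.
\end{lemma}
\begin{proof}
Put $x=|X|$, $Y=Nx$ and $a=X_0$. Let $k:a\to X$ be the inclusion, and let $v=|k|:a\to x$. Since $a$ is a groupoid, $v\downarrow x\to x$ is representably a left fibration. By Lemma \ref{lem.yoneda}, applied to the span $x\leftarrow a\to\ast$, the map $a\to v\downarrow x$ is the reflection of $a$ into $\LFib(x)$. The same lemma for $\CCAT(\cE)$ shows that $a\to k\downarrow X$ is the reflection of $a$ into $\LFib_\cE(X)$.

We have $\Map_{/x}(a,e)\simeq\Map_{/X}(a,\Psi_Xe)$, naturally in $e\in\LFib(x)$. As $\Psi_X$ is an equivalence, the map
\[ a\to\Psi_X(v\downarrow x)\simeq uk\downarrow u \]
is also a reflection into $\LFib_\cE(X)$. The canonical map $k\downarrow X\to uk\downarrow u$ lies under $a$ and over $X$, so it is an equivalence. On cores it is the map
\[ X_1\to X_0\times_{Y_0}Y_1\times_{Y_0}X_0. \]
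Hence $u$ is fully faithful.

In particular $X_0\to Y_0=x^\simeq$ is a monomorphism. By (G4), it is the core of a full subobject $m:x'\to x$. The functors $u$ and $Nm$ are fully faithful and have the same image sectionwise, so $u$ factors as an equivalence $X\simeq Nx'$ followed by $Nm$. By adjunction, the monomorphism $m$ has a section. So $m$ is invertible, and therefore $u$ is invertible.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm.giraud}]
By Lemmas \ref{lem.cons} and \ref{lem.unit}, $N:\cC\to\Cat(\cE)$ is an equivalence. It sends each span in $\cD_\cP$ to a sectionwise two-sided discrete fibration, by (G1). By (b), this is a two-sided discrete fibration of $\CCAT(\cE)$.

Conversely, every two-sided discrete fibration of $\CCAT(\cE)$ is a comma span by Lemma \ref{lem.collage}. As $N$ is an equivalence that preserves comma objects, it is the image of a comma span of $\cK$, and this lies in $\cD_\cP$. So $N$ is an equivalence of calculi, and Theorem \ref{thm.class} extends it to an equivalence of double $\infty$-categories $\cP\simeq\CCAT(\cE)$.
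\end{proof}

\begin{thebibliography}{CCNW}

\bibitem[AM]{AM} F.~Abell\'an and L.~Martini, \emph{$(\infty,2)$-Topoi and descent}, arXiv:2410.02014.

\bibitem[Ale]{Aleiferi} E.~Aleiferi, \emph{Cartesian double categories with an emphasis on characterizing spans}, Ph.D. thesis, Dalhousie University, 2018, arXiv:1809.06940.

\bibitem[Bou]{Bourke} J.~Bourke, \emph{Codescent objects in 2-dimensional universal algebra}, Ph.D. thesis, University of Sydney, 2010.

\bibitem[CCNW]{CCNW} D.-C.~Cisinski, B.~Cnossen, K.~Nguyen and T.~Walde, \emph{Formalization of higher categories}, book draft.

\bibitem[CKS]{CKS} A.~Carboni, S.~Kasangian and R.~Street, \emph{Bicategories of spans and relations}, J. Pure Appl. Algebra \textbf{33} (1984), 259--267.

\bibitem[Day]{Day} B.~Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

\bibitem[GP]{GP} M.~Grandis and R.~Par\'e, \emph{Span and cospan representations of weak double categories}, Categ. Gen. Algebr. Struct. Appl. \textbf{6} (2017), 85--105.

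\bibitem[Hau]{Haugseng} R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. \textbf{149} (2021), arXiv:1901.08264.

\bibitem[HHLN]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. \textbf{127} (2023).

\bibitem[HN]{HN} K.~Hoshino and H.~Nasu, \emph{Double categories of relations relative to factorisation systems}, arXiv:2310.19428.

\bibitem[Kou]{Koudenburg} S.~R.~Koudenburg, \emph{Formal category theory in augmented virtual double categories}, arXiv:2205.04890.

\bibitem[Lur]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[LWW]{LWW} S.~Lack, R.~F.~C.~Walters and R.~J.~Wood, \emph{Bicategories of spans as cartesian bicategories}, Theory Appl. Categ. \textbf{24} (2010), arXiv:0910.2996.

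\bibitem[Mar]{Martini} L.~Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141.

\bibitem[Nie]{Niefield} S.~Niefield, \emph{Span, cospan, and other double categories}, Theory Appl. Categ. \textbf{26} (2012), arXiv:1201.3789.

\bibitem[Par]{Pare} R.~Par\'e, \emph{Yoneda theory for double categories}, Theory Appl. Categ. \textbf{25} (2011), 436--489.

\bibitem[Rui1]{R1} J.~Ruit, \emph{Formal category theory in $\infty$-equipments I}, arXiv:2308.03583.

\bibitem[Rui2]{R2} J.~Ruit, \emph{Formal category theory in $\infty$-equipments II: Lax functors, monoidality and fibrations}, arXiv:2408.15190.

\bibitem[RV]{RV} E.~Riehl and D.~Verity, \emph{Kan extensions and the calculus of modules for $\infty$-categories}, Algebr. Geom. Topol. \textbf{17} (2017), arXiv:1507.01460.

\bibitem[Str]{Street} R.~Street, \emph{Fibrations and Yoneda's lemma in a 2-category}, Category Seminar (Sydney, 1972/73), Lecture Notes in Math. 420, Springer, 1974, 104--133.

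\end{thebibliography}

\end{document}
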